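# The most continuous Plancherel formula for a real spherical space, by wave operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kuit–Sayag Plancherel theorem for the most continuous part of $L^2(Z)$, for every unimodular real spherical space $Z$. Wave operators of central elements of the enveloping algebra embed principal series isometrically into $L^2(Z)$. A count of orbits shows that they account for all invariant functionals.

## 1. Introduction

**Previous results.** Van den Ban and Schlichtkrull [vdBS] determined the most continuous part of $L^2(Z)$ for reductive symmetric spaces. For real spherical spaces, Delorme, Knop, Krötz and Schlichtkrull [DKKS] constructed the Bernstein morphisms, following Sakellaridis and Venkatesh [SV]. The survey [KKuS] explains this method for Riemannian symmetric spaces. Delorme [D] proved a scattering theorem under a conjecture on discrete series.

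Kuit and Sayag [KS] proved the Plancherel theorem for the most continuous part in general. To my knowledge theirs is the only unconditional proof. It uses:

- a Weyl group action on orbits, and principal asymptotics of distributions;
- Bernstein–Sato continuation of orbit integrals;
- constant terms, with an induction over faces to prove temperedness;
- square integrability of wave packets;
- the Maass–Selberg relations, refined by means of Knop's Harish-Chandra homomorphism.

**What is new.** We prove the same theorem, with the same hypotheses and the same Fourier transform, using none of these tools and no result of [KS].

The idea is to choose a central element whose Schrödinger flow carries wave packets into the interior of the compression cone. There $Z$ is exponentially close to its horospherical degeneration, so the wave operator exists and is a $G$-equivariant isometry. This gives at once the invariant functionals, their occurrence in $L^2(Z)$, and their inner products. No estimate near a wall of the cone is needed.

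The Bernstein morphism enters only in §7.3, because it occurs in the definition of $L^2_{\rm mc}(Z)$. The separate results of [KS] on complex parameters, such as meromorphic dependence, are neither used nor reproved.

**Borrowed ideas.** Matching $Z$ with its degeneration along the open orbits comes from [DKKS]. The existence proof for wave operators is Cook's [C], with stationary phase as in [Hö]. Semenov-Tian-Shansky [STS] applied time-dependent scattering to Riemannian symmetric spaces. Limits of stabilizers are used in [KKOS, KS2, KS], and Lemma 2 is a direct proof of the part of [KS, §3] that we need. Using the centre to exclude transversal derivatives is also an idea found in [KV, KS].

## 2. Setting and statement

### 2.1 Geometry

Let $G\supset H$ be the real points of a connected reductive $\mathbb R$-group and of an $\mathbb R$-subgroup. Assume that $Z=G/H$ has an invariant measure and that a minimal parabolic subgroup $P=MAN$ has an open orbit. Fix a maximal compact subgroup $K$ whose Cartan involution preserves $A$. Orthogonal complements refer to a compatible invariant form on $\mathfrak g$. Write $\mathfrak h_z$ for the stabilizer algebra of $z\in Z$.

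We use four structural facts.

**(G1) Local structure** ([KKS]; [KS2, §3], which applies by [DKKS, Lemma 12.7]). There is a parabolic subgroup $Q=LU\supset P$, with $MA\subset L$, for which the base point $z_1=eH$ can be chosen *adapted*. This means that $Pz_1$ is open and that some $Y_0\in\mathfrak a\cap\mathfrak h^\perp$ has centralizer $\mathfrak l$. Write $L=MAL_n$, where $L_n$ is the connected subgroup for the sum of the noncompact simple ideals of $\mathfrak l$. For any adapted base point,
$$Q\cap H=L_H:=M_HA_HL_n,\qquad Pz_1=Qz_1\cong Q/L_H\cong U\times M/M_H\times\mathfrak a_Z .$$
Here $M_H=M\cap H$, $A_H=A\cap H=\exp\mathfrak a_H$, and $\mathfrak a_Z=\mathfrak a\cap\mathfrak a_H^\perp\cong\mathfrak a/\mathfrak a_H$. Note that $L=Z_G(\mathfrak a_Z)$.

**(G2) Open orbits** ([DKKS, §2.1]; [KS2, Prop. 3.13]). The open $P$-orbits $O_1,\dots,O_n$ have representatives $z_j=x_jH$ with $x_j\in G\cap t_jH_{\mathbb C}$ and $t_j\in\exp(i\mathfrak a)$. Since $t_j$ centralizes $MA$, each $z_j$ is adapted, with the same $Y_0$ and the same $L_H$.

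Let $\bar Q=L\bar U$ be opposite to $Q$, and put $\mathfrak h_\emptyset=\mathfrak l_H+\bar{\mathfrak u}$. Choose a complement $\mathfrak l'\subset\mathfrak m+\mathfrak a$ of $\mathfrak l_H$ in $\mathfrak l$. Then $\mathfrak h_{z_j}$ is the sum of $\mathfrak l_H$ and the graph of a linear map $\Theta_j:\bar{\mathfrak u}\to\mathfrak l'+\mathfrak u$. Decomposing $\Theta_j$ into $\mathfrak a$-weights gives
$$\mathfrak h_{\exp(Y)z_j}=\mathfrak l_H\oplus\operatorname{graph}\Theta_{j,Y},\qquad \Theta_{j,Y}=\sum_{\sigma\in\Sigma_0}e^{\sigma(Y)}\Theta_{j,\sigma}\qquad(Y\in\mathfrak a).\tag{1}$$
The set $\Sigma_0$ of weights that occur is independent of $j$, by (G2). Each is a nonzero sum of positive roots and vanishes on $\mathfrak a_H$. The *compression cone* is
$$\mathcal C=\{Y\in\mathfrak a:\sigma(Y)<0\text{ for all }\sigma\in\Sigma_0\}.$$

**(G3) Polar decomposition** ([KKSS]; [KS2, Prop. 8.6]). For some compact $C\subset G$ we have $Z=\bigcup_j C\exp(\overline{\mathcal C})z_j$.

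**(G4) Finiteness** [KrS]. $P$ has finitely many orbits on $Z$.

For an orbit $O=Pz$, let $\mathfrak a_O$ be the projection of $\mathfrak p\cap\mathfrak h_z$ to $\mathfrak a$ along $\mathfrak m+\mathfrak n$. It does not depend on $z\in O$.

Put $\mathcal N=N_G(\mathfrak a)\cap N_G(\mathfrak a_H)$ and $\Gamma=\mathcal N/N_L(\mathfrak a)$. The finite group $\Gamma$ acts faithfully on $\mathfrak a_Z$. Fix $X$ in the open negative Weyl chamber at which distinct roots take distinct values. Let $\mathcal T\subset\mathcal N\cap K$ be a set of representatives for those classes in $\Gamma$ that satisfy
$$v^{-1}X\in\mathcal C .$$

### 2.2 Representations and measures

Let $\widehat L$ be the set of classes of irreducible unitary representations of $L$ that are trivial on $A_HL_n$. They are finite dimensional, of the form $\tau=(\xi,\nu)$ with $\tau(ma)=\xi(m)a^{i\nu}$ and $\nu\in\mathfrak a_Z^*$. Extend $\tau$ trivially over $U$. For $v\in\mathcal N$ put $\tau^v(l)=\tau(vlv^{-1})$. Its continuous parameter is $v^{-1}\nu$.

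Let $\rho$ be the half sum of the roots in $\mathfrak u$. It vanishes on $\mathfrak a_H$ by unimodularity. Let $\pi_\tau=\operatorname{Ind}_{\bar Q}^G\tau$ act by right translation on functions satisfying $\varphi(l\bar ug)=l^{-\rho}\tau(l)\varphi(g)$.

The infinitesimal character $\chi_\tau$ of $\pi_\tau$ has Harish-Chandra parameter $\Lambda_\xi+i\nu$. Here $\Lambda_\xi$ is real on $\mathfrak a+i\mathfrak t$, for a Cartan subalgebra $\mathfrak t$ of $\mathfrak m$, and vanishes on $\mathfrak a_Z$.

We normalize measures as follows.

- Choose $du$ so that $\|\varphi\|^2=\int_K|\varphi|^2\,dk=\int_U|\varphi|^2\,du$.
- Take dual Lebesgue measures $dY$ on $\mathfrak a_Z$ and $d\nu$ on $\mathfrak a_Z^*$. Give $M/M_H$ mass one. This defines $dl$ on $L/L_H$.
- Put $d\tau=\dim\xi\cdot d\nu$ on $\widehat L$, and $dq=l^{-2\rho}du\,dl$ for $q=ul\in Q/L_H$.
- Normalize the measure on $Z$ to be $dq$ on $O_1$.

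The measure on $Z$ is then $dq$ on every $O_j$. Indeed $|t_j^{2\rho}|=1$, and $H_{\mathbb C}$ acts on $\det(\mathfrak g/\mathfrak h)_{\mathbb C}$ by a character of finite order.

We use three standard analytic facts.

**(R1)** [Br, KV, KnS, VW]. For parameters $\nu$ outside a null set, the $\pi_\tau$ are irreducible, and two of them are equivalent exactly when their data are $\Gamma$-conjugate. The standard intertwining operators $J(Q_2:Q_1)$ are then isomorphisms on smooth vectors. We write $J=J(Q:\bar Q)$ for the continuation of $J\varphi(g)=\int_U\varphi(ug)\,du$. With the usual scalar normalizing factors $\gamma_v$, the operators
$$I_v:\pi_\tau\to\pi_{\tau^v},\qquad (I_v\varphi)(g)=\gamma_v^{-1}\big(J(v\bar Qv^{-1}:\bar Q)\varphi\big)(vg)\qquad(v\in\mathcal N\cap K)$$
are unitary.

**(R2)** [NS]. In a unitary representation, a symmetric element of the centre $\mathcal Z(\mathfrak g)$ of $\mathcal U(\mathfrak g)$ is essentially self-adjoint on the smooth vectors. Its closure commutes with $G$.

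**(R3)** (Gelfand–Kostyuchenko; see [B].) Let $\alpha$ be a bounded $G$-map from $L^2(Z)$ to a direct integral $\int^\oplus\pi_x\,dx$. There are continuous $G$-maps $\alpha_x:C_c^\infty(Z)\to\pi_x$ such that, for each $f\in C_c^\infty(Z)$, we have $(\alpha f)(x)=\alpha_xf$ almost everywhere.

Fix a $\Gamma$-invariant conull set of parameters $\nu$, called *generic*, on which (R1) holds, $\Gamma$ acts freely, and:

- **(g1)** $\nu$ does not vanish on any $\mathfrak a_O$ that is not contained in $\mathfrak a_H$;
- **(g2)** any element of the complex Weyl group that fixes $\nu$ fixes $\mathfrak a_Z$ pointwise.

Conditions (g1) and (g2) exclude only finitely many proper subspaces.

### 2.3 The theorem

Let $\pi$ be the regular representation on functions on $Z$. Let $\mathcal M(\tau)$ be the space of continuous $G$-maps $\Phi:C_c^\infty(Z)\to\pi_\tau$. Such maps are automatically continuous into the smooth vectors. Frobenius reciprocity [B] identifies $\mathcal M(\tau)$ with the space of *all* $H$-fixed distribution vectors $\mu$ of $\pi_\tau$, through $\Phi f=\int_Zf(gH)\pi_\tau(g)\mu\,d(gH)$.

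For generic $\tau$, the $V_\xi$-valued distribution $D(f)=(J\Phi f)(e)$ determines $\Phi$. It satisfies
$$D\circ\pi(q)=q^\rho\tau(q)D\quad(q\in Q),\qquad D\circ\pi(\zeta)=\chi_\tau(\zeta)D\quad(\zeta\in\mathcal Z(\mathfrak g)).\tag{2}$$
Put $Z^\circ=\bigcup_jO_j$ and $V_0(\tau)=(V_\tau^{L_H})^n$. For $f\in C_c^\infty(Z^\circ)$ and $\eta\in V_0(\tau)$, define
$$b_\tau(f)\eta=\sum_j\int_{Q/L_H}f(qz_j)\,q^\rho\tau(q)\eta_j\,dq .$$
By equivariance there is a unique $c(\Phi)\in V_0(\tau)$ with
$$(J\Phi f)(e)=b_\tau(f)\,c(\Phi)\qquad(f\in C_c^\infty(Z^\circ)).\tag{3}$$
In terms of $\mu$, this says $c(\Phi)_j=(J\mu)(x_j)$. Finally, define
$$E_\tau:\mathcal M(\tau)\to V(\xi):=\bigoplus_{v\in\mathcal T}V_0(\tau^v),\qquad E_\tau\Phi=\big(c(I_v\Phi)\big)_{v\in\mathcal T}.$$
The space $V(\xi)$ carries the inner product induced from $V_\xi$. Spaces of linear maps carry Hilbert–Schmidt norms.

As in [KS], let $L^2_{\rm mc}(Z)=\operatorname{Im}(B_\emptyset)\cap L^2(Z)$, where $B$ is the Bernstein morphism recalled in §7.3.

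**Theorem.** *Let $\widehat L_+\subset\widehat L$ consist of the $\tau$ for which $\nu$ lies in a given measurable fundamental domain of $\Gamma$.*

*(a) The map $(v,j)\mapsto Pvz_j$ is a bijection from $\mathcal T\times\{1,\dots,n\}$ onto the set of $P$-orbits with $\mathfrak a_O=\mathfrak a_H$. Thus $V(\xi)$ is the sum, over these orbits, of the vectors in $V_\xi$ fixed by the stabilizer of $vz_j$ in $L$.*

*(b) For almost every $\tau$, the map $E_\tau$ is bijective.*

*(c) For $f\in C_c^\infty(Z)$ put $\mathcal Ff(\tau)\eta=(E_\tau^{-1}\eta)f$. Then $\mathcal F$ extends to a bounded $G$-map on $L^2(Z)$. It vanishes on $L^2_{\rm mc}(Z)^\perp$ and restricts to a unitary isomorphism*
$$L^2_{\rm mc}(Z)\;\xrightarrow{\ \sim\ }\;\int^\oplus_{\widehat L_+}\operatorname{Hom}\big(V(\xi),\pi_\tau\big)\,d\tau .$$

### 2.4 Agreement with the statement in [KS]

This is the main theorem of [KS] (§1.2 and §8.5 there), as one sees by comparing definitions.

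The elements $v_w$ of [KS, §6.4] are defined by $\lim_{t\to\infty}\operatorname{Ad}(\exp tX)\mathfrak h_z=\operatorname{Ad}(v_w)\mathfrak h_\emptyset$, for points $z$ of orbits with $\mathfrak a_O=\mathfrak a_H$. By §4 below they form a set $\mathcal T$. Hence their $V^*(\xi^\vee)$ is our $V(\xi)$.

Their Fourier transform uses a family $\mu^\circ=J^{-1}\circ\mu\circ\beta^{-1}$, where $\mu$ is a family of continued orbit integrals [KS, §§6.6–6.7]. With $Q'=vQv^{-1}$, the matrix $\beta$ is defined by
$$(\beta\eta)_{v,j}=\gamma_v^{-1}\big(J(Q':Q)\mu(\eta)\big)(vx_j).$$
The product formula for intertwining operators gives
$$J(Q':Q)J(Q:\bar Q)=J(Q':\bar Q')J(\bar Q':\bar Q).$$
Indeed, both sides are $J(Q':\bar Q)$ times the same rank-one scalar factors. Therefore $\beta=E_\tau\circ J^{-1}\circ\mu$, and so $E_\tau\circ\mu^\circ=1$. By (b), $\mu^\circ=E_\tau^{-1}$ almost everywhere, and the two Fourier transforms coincide.

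## 3. Two representations on one Hilbert space

Let $Z_0$ be the disjoint union of $n$ copies of $G/L_H\bar U$. Its open $Q$-orbits are $n$ copies of $Q/L_H$, which we identify with $O_1,\dots,O_n$. Thus $Z^\circ$ is open and conull in both $Z$ and $Z_0$, and
$$\mathcal H:=L^2(Z^\circ)=L^2(Z)=L^2(Z_0).$$
This space carries two unitary representations of $G$: the representation $\pi$ from $Z$, and $\pi_0$ from $Z_0$. The unitary operators
$$(R(Y)f)(qz_j)=e^{\rho(Y)}f(q\exp(-Y)z_j)\qquad(Y\in\mathfrak a)$$
commute with $\pi_0$. They are the identity for $Y\in\mathfrak a_H$.

For $f=(f_j)\in C_c^\infty(Z_0)$ and $\eta\in V_0(\tau)$, define a vector of $\pi_\tau$ by
$$(\Psi_{\tau,\eta}f)(g)=\sum_j\int_{L/L_H}f_j(g^{-1}l)\,l^{-\rho}\tau(l)\eta_j\,dl .$$
Put $\mathcal F_0f(\tau)\eta=\Psi_{\tau,\eta}f$. Restrict $g$ to $U$, and apply the Peter–Weyl theorem on $M/M_H$ and the Plancherel theorem on $\mathfrak a_Z$. This shows that
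$$\mathcal F_0:(\mathcal H,\pi_0)\to\int^\oplus_{\widehat L}\operatorname{Hom}\big(V_0(\tau),\pi_\tau\big)\,d\tau$$
is a unitary equivalence. It turns $R(Y)$ into multiplication by $e^{i\nu(Y)}$. For central $\zeta$, it turns $\pi_0(\zeta)$ into multiplication by $\chi_\tau(\zeta)$.

If $f\in C_c^\infty(Z^\circ)$, then $\Psi_{\tau,\eta}f$ is supported in the open cell $\bar QU$. So $(J\Psi_{\tau,\eta}f)(e)$ is given by a convergent integral over $U$, and
$$(J\Psi_{\tau,\eta}f)(e)=b_\tau(f)\eta .\tag{4}$$

Say that $f$ has *type* $\xi$ if $\mathcal F_0f$ is supported on $\{\xi\}\times\mathfrak a_Z^*$. Projection to a type is an isotypic projection in the variable $M/M_H$. It preserves $C_c^\infty(Z^\circ)$, and the functions having a type span a dense subspace of $C_c^\infty(Z^\circ)$.

Put $\pi^Y(g)=R(-Y)\pi(g)R(Y)$ and $\epsilon(Y)=\sum_{\sigma\in\Sigma_0}e^{\sigma(Y)}$.

**Lemma 1.**

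*(i) For $\zeta\in\mathcal U(\mathfrak g)$ there is a finite expansion on $C_c^\infty(Z^\circ)$,*
$$\pi^Y(\zeta)=\pi_0(\zeta)+\sum_\sigma e^{\sigma(Y)}\Delta_\sigma\qquad(Y\in\mathfrak a).$$
*The $\Delta_\sigma$ are differential operators on $Z^\circ$, and each $\sigma$ is a nonempty sum of elements of $\Sigma_0$.*

*(ii) If $f$ and $\pi_0(g)f$ both lie in $C_c^\infty(Z^\circ)$, then $\|\pi^Y(g)f-\pi_0(g)f\|^2=O(\epsilon(Y))$.*

*Proof.* The representation $\pi^Y$ is the action of $G$ on $Z$, written in the coordinates $q\mapsto q\exp(Y)z_j$.

(i) Let $x\in\mathfrak g$, and write $\operatorname{Ad}(q^{-1})x=x'+x''\in\mathfrak q\oplus\bar{\mathfrak u}$. By (1), the vector field of $x$ at $qL_H$ is the left translate by $q$ of $x'-\Theta_{j,Y}x''$ modulo $\mathfrak l_H$. On $Z_0$ it is the translate of $x'$. This proves (i) for $x$, and taking products gives the general case.

(ii) Consider the map $(q',y)\mapsto q'\exp(y+\Theta y)$ on $Q\times\bar{\mathfrak u}$. For $\Theta=0$ it is a diffeomorphism onto $Q\bar U$.

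Put $f'=\pi_0(g)f$, and let $q$ run through a compact set of representatives of $\operatorname{supp}f'$. Then $g^{-1}q=q_0\bar u$ stays in a compact subset of $Q\bar U$. For small $\epsilon(Y)$, the implicit function theorem gives
$$g^{-1}q=q'\exp(y+\Theta_{j,Y}y),\qquad q'=q_0+O(\epsilon(Y)),$$
uniformly in $q$. The exponential factor fixes $\exp(Y)z_j$. Hence $\pi^Y(g)f=f'+O(\epsilon(Y))$ on $\operatorname{supp}f'$. Since $\pi^Y(g)f$ and $f'$ have the same norm,
$$\|\pi^Y(g)f-f'\|^2=2\operatorname{Re}\langle f'-\pi^Y(g)f,\;f'\rangle=O(\epsilon(Y)).$$
When $\epsilon(Y)$ is not small, the estimate is trivial. ∎

## 4. The orbits

We use standard facts on real algebraic groups [Bo]: Jordan decomposition into elliptic, hyperbolic and nilpotent parts; algebraicity of a Lie algebra generated by algebraic subalgebras; and conjugacy of maximal split tori.

**Lemma 2.** *Let $O$ be a $P$-orbit with $\mathfrak a_O\subset\mathfrak a_H$. Then there are $v\in\mathcal T$ and $j$ such that*
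$$v^{-1}O=U_1MAz_j,\qquad U_1=U\cap v^{-1}Uv .$$

*Proof.* Take $z\in O$, and let $\mathfrak s=\lim_{t\to\infty}\operatorname{Ad}(\exp tX)\mathfrak h_z$. This subalgebra is spanned by the leading $\operatorname{ad}X$-eigencomponents of elements of $\mathfrak h_z$. By the choice of $X$, it is $\mathfrak a$-stable.

The zero weight space of $\mathfrak s$ is the projection of $\mathfrak p\cap\mathfrak h_z$ to $\mathfrak m+\mathfrak a$, which is algebraic. The other weight spaces consist of nilpotent elements. Hence $\mathfrak s$ is algebraic, and $\mathfrak a\cap\mathfrak s=\mathfrak a_O\subset\mathfrak a_H$.

*Step 1: $\mathfrak s$ is an $\mathcal N$-conjugate of $\mathfrak h_\emptyset$.*

By (G3), along a sequence $t_k\to\infty$ we can write $\exp(t_kX)z=g_k\exp(Y_k)z_j$, with $j$ fixed, $g_k\to g$ and $Y_k\in\overline{\mathcal C}$. The maps $\Theta_{j,Y_k}$ are bounded, so we may assume that they converge to some $\Theta$. Then
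$$\mathfrak s':=\operatorname{Ad}(g^{-1})\mathfrak s=\mathfrak l_H\oplus\operatorname{graph}\Theta,\qquad \mathfrak s'+\mathfrak q=\mathfrak g,\qquad Y_0\in\mathfrak s'^\perp .$$

Let $\hat{\mathfrak s}$ be the normalizer of $\mathfrak s'$. For $x\in\hat{\mathfrak s}\cap\mathfrak q$ we have
$$[x,Y_0]\in\mathfrak s'^\perp\cap\mathfrak u=(\mathfrak s'+\mathfrak q)^\perp=0,$$
so $x\in\mathfrak l$. Since $\mathfrak l_n\subset\mathfrak s'$ and $\hat{\mathfrak s}$ is algebraic, it follows that
$$\hat{\mathfrak s}=\mathfrak s'+(\hat{\mathfrak s}\cap\mathfrak m)+(\hat{\mathfrak s}\cap\mathfrak a).$$
By uniqueness of Jordan decomposition, the hyperbolic elements of the algebraic quotient $\hat{\mathfrak s}/\mathfrak s'$ are exactly the elements of $(\hat{\mathfrak s}\cap\mathfrak a)/\mathfrak a_H$.

On the other hand, $\hat{\mathfrak s}$ contains $\operatorname{Ad}(g^{-1})\mathfrak a$. Its image in the quotient consists of hyperbolic elements and has dimension $\dim\mathfrak a/\mathfrak a_O\ge\dim\mathfrak a/\mathfrak a_H$. Therefore $\mathfrak a\subset\hat{\mathfrak s}$.

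So $\Theta$ has $\mathfrak a$-weight zero, which forces $\Theta=0$ and $\mathfrak s'=\mathfrak h_\emptyset$. Now $\mathfrak a$ and $\operatorname{Ad}(g^{-1})\mathfrak a$ are both maximal split in $N_G(\mathfrak h_\emptyset)$, so they are conjugate in that group. We may therefore take $g\in N_G(\mathfrak a)$. Finally, $\operatorname{Ad}(g)\mathfrak a_H=\mathfrak a\cap\mathfrak s\subset\mathfrak a_H$ gives $g\in\mathcal N$.

*Step 2: the shape of $O$.*

Let $v\in\mathcal N\cap K$ be any representative of the class of $g$ in $\Gamma$, and put $a_t=\exp(tv^{-1}X)$. Replacing $z$ by $manz$ replaces $\mathfrak s$ by $\operatorname{Ad}(m)\mathfrak s$. So for every $y\in v^{-1}O$, the limit $\mathfrak s_y=\lim\operatorname{Ad}(a_t)\mathfrak h_y$ is $L$-conjugate to $\mathfrak h_\emptyset$. In particular $\mathfrak s_y\supset\bar{\mathfrak n}$.

Transversality to $\mathfrak p$ is an open and $A$-invariant condition. Hence $Py$ is open, and $y=umaz_j$ for some $j$ and some $u\in U$.

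Put $u_t=a_tua_t^{-1}$. The vector $\operatorname{Ad}(u_t)Y_0$ lies in $Y_0+\mathfrak u$ and is orthogonal to $\operatorname{Ad}(a_t)\mathfrak h_y$. It stays bounded as $t\to\infty$, since otherwise a limit of its unit multiples would be a nonzero vector of $\mathfrak u\cap\mathfrak s_y^\perp=0$.

The map $u\mapsto\operatorname{Ad}(u)Y_0$ is a diffeomorphism from $U$ onto $Y_0+\mathfrak u$, so $u_t$ is bounded. Hence $\log u$ involves only roots that are negative on $v^{-1}X$. That is, $u\in U_1$ and $u_t\to e$.

It follows that $\lim\operatorname{Ad}(a_t)\mathfrak h_{z_j}$ contains $\bar{\mathfrak u}$, and therefore equals $\mathfrak h_\emptyset$. By (1), $v^{-1}X\in\mathcal C$, so we may take $v\in\mathcal T$.

The index $j$ does not depend on $y$, because $N$ is connected and $MA$ preserves each $O_j$. Thus $v^{-1}O\subset U_1MAz_j$. Equality holds because $U_1MA\subset v^{-1}Pv$. ∎

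*Proof of Theorem (a).* For $v\in\mathcal T$, formula (1) shows that the limit $\mathfrak s$ at $vz_j$ is $\operatorname{Ad}(v)\mathfrak h_\emptyset$. So $O=Pvz_j$ has $\mathfrak a_O=\mathfrak a_H$. The roots occurring in $\mathfrak s$ depend only on $O$. They determine $v\bar Qv^{-1}$, and hence $v$. Then $v^{-1}O\subset O_j$ determines $j$. Surjectivity is Lemma 2. ∎

## 5. The upper bound

**Proposition 3.** *For generic $\tau$, we have $\dim\mathcal M(\tau)\le\dim V(\xi)$.*

*Proof.* List the $P$-orbits in order of decreasing dimension. The union $Z_k$ of the first $k$ orbits is open, and the $k$-th orbit $O$ is closed in $Z_k$. Let $\mathcal D_O$ be the space of distributions on $Z_k$ that are supported on $O$ and satisfy (2) for $q\in P$ and all central $\zeta$. Filtering by support gives
$$\dim\mathcal M(\tau)\le\sum_O\dim\mathcal D_O .$$
Let $0\neq D\in\mathcal D_O$ and $z\in O$.

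*Which orbits contribute.* We use Bruhat's argument [Br]. The top transversal symbol of $D$ is a nonzero vector of $S^m(T_zZ/T_zO)\otimes V_\tau$, for some $m$, on which the stabilizer of $z$ in $P$ acts by a positive real character.

Let $x\in\mathfrak p\cap\mathfrak h_z$ have $\mathfrak a$-component $Y$. Its hyperbolic part also lies in $\mathfrak p\cap\mathfrak h_z$. This part acts on $T_zZ$ with real eigenvalues, and on $V_\tau$ by the scalar $i\nu(Y)$. So $\nu(Y)=0$.

By (g1), $\mathfrak a_O\subset\mathfrak a_H$. Take $v$ and $j$ from Lemma 2, and put $\nu'=v^{-1}\nu$. It suffices to show that $\dim\mathcal D_O\le\dim V_{\tau^v}^{L_H}$.

*Expansion in transversal derivatives.* The distribution $D'=D\circ\pi(v)$ is supported on the closed subset $U_1MAz_j$ of $O_j$. Extending by zero, we regard it as a distribution on $O_j$. It has infinitesimal character $\chi_\tau$, it is $U_1$-invariant, and
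$$D'\circ\pi(ma)=a^{v^{-1}\rho}\,\tau^v(ma)D'.\tag{5}$$

Put $\mathfrak u_2=\mathfrak u\cap\operatorname{Ad}(v^{-1})\bar{\mathfrak u}$. Use the coordinates $(u_1,y,l)\mapsto u_1\exp(y)lz_j$ on $U_1\times\mathfrak u_2\times L/L_H$, with a basis of root vectors for $\mathfrak u_2$. Then
$$D'(f)=\sum_\beta D_\beta\Big(\int_{U_1}\partial_y^\beta f(u_1,0,\cdot)\,du_1\Big),$$
where the $D_\beta$ are distributions on $L/L_H$. The sum is finite, because $MA$ is transitive on $L/L_H$.

Group the terms as $D'=\sum_\kappa D'_\kappa$, according to the $\mathfrak a$-weight $\kappa$ of $\partial_y^\beta$. Each $D'_\kappa$ satisfies (5). For $a=\exp Y$ we have
$$(\pi(a)R(-Y)f)(u_1,y,l)=a^{-\rho}f\big(a^{-1}u_1a,\operatorname{Ad}(a^{-1})y,l\big).$$
Also $\det\operatorname{Ad}(a)|_{\mathfrak u_1}=a^{\rho+v^{-1}\rho}$. Hence $D'_\kappa\circ\pi(a)R(-Y)=a^{v^{-1}\rho-\kappa}D'_\kappa$. Comparing with (5) gives
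$$D'_\kappa\circ R(Y)=e^{(i\nu'+\kappa)(Y)}D'_\kappa .\tag{6}$$
In particular, every $\kappa$ that occurs vanishes on $\mathfrak a_H$.

*Only $\beta=0$ occurs.* Among the $\kappa$ with $D'_\kappa\ne0$, choose one that maximizes $\kappa(v^{-1}X)$. For central $\zeta$, the eigenvalue equation, (6) and Lemma 1(i) give
$$\sum_{\kappa'}e^{\kappa'(Y)}\,D'_{\kappa'}\circ\Big(\pi_0(\zeta)-\chi_\tau(\zeta)+\sum_\sigma e^{\sigma(Y)}\Delta_\sigma\Big)=0\qquad(Y\in\mathfrak a).$$
Every $\sigma$ is negative on $v^{-1}X\in\mathcal C$. So the coefficient of $e^{\kappa(Y)}$ reads
$$D'_\kappa\circ\pi_0(\zeta)=\chi_\tau(\zeta)D'_\kappa .$$

Choose a type $\xi'$ on which $D'_\kappa$ is nonzero. On functions of this type, $\pi_0(\zeta)$ is the constant coefficient operator in $R(\mathfrak a_Z)$ with Fourier multiplier $\chi_{(\xi',\cdot)}(\zeta)$. By (6), the parameter $\Lambda_{\xi'}+\kappa+i\nu'$ therefore defines the infinitesimal character $\chi_\tau=\chi_{\tau^v}$. Thus
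$$\Lambda_{\xi'}+\kappa+i\nu'=w(\Lambda_{\xi^v}+i\nu')$$
for some $w$ in the complex Weyl group. The imaginary parts show that $w$ fixes $\nu'$, so $w$ fixes $\mathfrak a_Z$ by (g2). The real parts then show that $\kappa$ vanishes on $\mathfrak a_Z$. Hence $\kappa=0$.

All roots of $\mathfrak u_2$ are positive on $v^{-1}X$. By the maximality of $\kappa$, only $\beta=0$ occurs. Finally, $D_0$ is an $MA$-equivariant distribution on $L/L_H$, so it is determined by one vector of $V_{\tau^v}^{L_H}$. ∎

## 6. Wave operators

Fix a symmetric $\zeta_0\in\mathcal Z(\mathfrak g)$. Let $\Omega$ and $\Omega_0$ be the self-adjoint closures of $\pi(\zeta_0)$ and $\pi_0(\zeta_0)$. The transform $\mathcal F_0$ turns $\Omega_0$ into multiplication by $\omega(\tau)=\chi_\tau(\zeta_0)$. For each $\xi$ this is a real polynomial in $\nu$, with gradient $\nabla\omega(\tau)\in\mathfrak a_Z$. Put
$$S=\{\tau\in\widehat L:\nabla\omega(\tau)\in\mathcal C\}.$$
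Let $\mathcal H_S$ be the subspace of those $F\in\mathcal H$ for which $\mathcal F_0F$ vanishes outside $S$.

**Proposition 4.** *The limit*
$$WF=\lim_{t\to+\infty}e^{-it\Omega}e^{it\Omega_0}F\qquad(F\in\mathcal H_S)$$
*exists. It defines an isometry that intertwines $\pi_0$ with $\pi$.*

*Proof.* *Packets.* Let $f\in C_c^\infty(Z^\circ)$ have type $\xi$. Let $\psi\in C_c^\infty(\mathfrak a_Z^*)$ satisfy $\{\xi\}\times\operatorname{supp}\psi\subset S$. Define $F$ by $\mathcal F_0F=\psi\,\mathcal F_0f$. Such vectors span a dense subspace of $\mathcal H_S$. By Fourier inversion,
$$e^{it\Omega_0}F=\int_{\mathfrak a_Z}k_t(Y)R(Y)f\,dY,\qquad k_t(Y)=\int\psi(\nu)\,e^{it\omega(\xi,\nu)-i\nu(Y)}\,d\nu .$$
Choose $\vartheta\in C_c^\infty(\mathcal C\cap\mathfrak a_Z)$ equal to $1$ near $\nabla\omega(\xi,\operatorname{supp}\psi)$. For $t\geq1$ define the *packet*
$$F_t=\int\vartheta(Y/t)\,k_t(Y)R(Y)f\,dY\;\in\;C_c^\infty(Z^\circ).$$

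On the support of $1-\vartheta(Y/t)$, the gradient $t\nabla\omega-Y$ of the phase has length at least a constant times $t+|Y|$. Integration by parts shows that $k_t$ and $\partial_tk_t$ are $O((t+|Y|)^{-m})$ there, for every $m$. So the remainder $r_t=e^{it\Omega_0}F-F_t$ satisfies
$$\|r_t\|+\|\partial_tr_t\|+\|\Omega_0r_t\|=O(t^{-2}).\tag{7}$$
For the last term we let $\Omega_0$ act on $f$.

The support of $\vartheta(Y/t)$ has volume polynomial in $t$. On it, $k_t$ is bounded and $\epsilon(Y)$ decays exponentially in $t$. Lemma 1 therefore gives
$$\|(\pi(\zeta)-\pi_0(\zeta))F_t\|=O(t^{-2})\qquad(\zeta\in\mathcal U(\mathfrak g)),\tag{8}$$
$$\|(\pi(g)-\pi_0(g))F_t\|\to0\qquad\text{if }\pi_0(g)f\in C_c^\infty(Z^\circ).\tag{9}$$

*Existence.* By (7) and (8),
$$\Big\|\frac d{dt}\,e^{-it\Omega}F_t\Big\|\le\|(\partial_t-i\Omega_0)r_t\|+\|(\Omega-\Omega_0)F_t\|=O(t^{-2}).$$
So $e^{-it\Omega}F_t$ converges, and by (7) the limit $WF$ exists and is the same. The operators $e^{-it\Omega}e^{it\Omega_0}$ are unitary. Hence the limit exists on all of $\mathcal H_S$ and is an isometry.

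*Equivariance.* Fix $g\in G$. In $Z_0$, the set $Z^\circ\cap g^{-1}Z^\circ$ is open, conull, and a union of fibres of $Z_0\to G/\bar Q$. So the vectors $F$ to which (9) applies still span a dense subspace of $\mathcal H_S$. For these,
$$\pi(g)WF=\lim e^{-it\Omega}\pi(g)F_t=\lim e^{-it\Omega}\pi_0(g)e^{it\Omega_0}F=W\pi_0(g)F.\qquad∎$$

Apply (R3) to $\mathcal F_0W^*$. For $\tau\in S$ we obtain elements $\Phi_{\tau,\eta}\in\mathcal M(\tau)$, linear in $\eta\in V_0(\tau)$, such that for each $f\in C_c^\infty(Z)$
$$(\mathcal F_0W^*f)(\tau)\eta=\Phi_{\tau,\eta}f\qquad\text{for almost every }\tau\in S.\tag{10}$$

**Proposition 5.** *For almost every $\tau=(\xi,\nu)\in S$ and every $\eta\in V_0(\tau)$:*

*(i) $c(\Phi_{\tau,\eta})=\eta$;*

*(ii) $c(I\Phi_{\tau,\eta})=0$ for every unitary equivalence $I:\pi_\tau\to\pi_{\tau'}$, where $\tau'=(\xi',\nu')\in S$ is generic and $\nu'\ne\nu$.*

*Proof.* The definition of $W$ gives $We^{it\Omega_0}=e^{it\Omega}W$. So for any packet,
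$$e^{-it\Omega_0}W^*F_t=W^*e^{-it\Omega}F_t\longrightarrow W^*WF=F .$$
Let $F_t$ be built from $(f,\psi)$, with $f$ of type $\xi'$. For $\zeta\in\mathcal U(\mathfrak g)$, the function $\pi_0(\zeta)F_t$ is the packet built from $(\pi_0(\zeta)f,\psi)$. Together with (8), this gives
$$e^{-it\Omega_0}W^*\pi(\zeta)F_t\longrightarrow\pi_0(\zeta)F .$$

Apply $\mathcal F_0$ and (10). Choose a sequence $t\to\infty$ along which the convergence holds almost everywhere, for every $\zeta$ in a basis of $\mathcal U(\mathfrak g)$. Then, for almost every $\tau\in S$,
$$e^{-it\omega(\tau)}\Phi_{\tau,\eta}F_t\longrightarrow\psi(\nu)\Psi_{\tau,\eta}f\quad\text{in the smooth vectors of }\pi_\tau.\tag{11}$$

Now let $I:\pi_\tau\to\pi_{\tau'}$ be any unitary equivalence, with $\tau'=(\xi',\nu')\in S$ generic. Then $\omega(\tau)=\omega(\tau')$. Apply the continuous map $\varphi\mapsto(JI\varphi)(e)$ to (11). By (3), the left side becomes
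$$e^{-it\omega(\tau')}\,b_{\tau'}(F_t)\,c(I\Phi_{\tau,\eta}).$$
We have $b_{\tau'}(R(Y)f)=e^{i\nu'(Y)}b_{\tau'}(f)$. So Fourier inversion and the decay of $k_t$ give
$$b_{\tau'}(F_t)=\big(e^{it\omega(\tau')}\psi(\nu')+o(1)\big)\,b_{\tau'}(f).$$
In the limit we obtain
$$\psi(\nu')\,b_{\tau'}(f)\,c(I\Phi_{\tau,\eta})=\psi(\nu)\,(JI\Psi_{\tau,\eta}f)(e).\tag{12}$$

Let $f$ run through a countable dense set of functions of each type, and $\psi$ through bump functions of the admissible rational balls. Then (12) holds for all of them, for $\tau$ outside a single null set. The maps $b_{\tau'}(f)$, for these $f$ of type $\xi'$, have no common kernel.

For $I=1$, equations (12) and (4) give (i). If $\nu'\ne\nu$, choose $\psi$ with $\psi(\nu')\ne0=\psi(\nu)$. This gives (ii). ∎

## 7. Proof of the theorem

### 7.1 Bijectivity and the inner products

Let $\zeta_1,\dots,\zeta_m$ be symmetric generators of $\mathcal Z(\mathfrak g)$. For fixed $\xi$, the real polynomial map $\nu\mapsto(\chi_{(\xi,\nu)}(\zeta_k))_k$ has finite fibres, by Harish-Chandra's isomorphism. By the constant rank theorem, its differential is injective outside a proper algebraic subset.

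So for almost every $\tau$, some real linear combination $\zeta_0$ of the $\zeta_k$ has $\nabla\omega(\tau)$ equal to the $\mathfrak a_Z$-component of $X$. Since $\omega$ is $\Gamma$-invariant,
$$\nabla\omega(\tau^v)=v^{-1}\nabla\omega(\tau)\in\mathcal C\qquad\text{for every }v\in\mathcal T.$$
The condition $\nabla\omega(\tau^v)\in\mathcal C$ is open in $\tau$. Hence, up to a null set, $\widehat L_+$ is a countable disjoint union of measurable sets $\mathcal B$ of generic points with the following property. For each $\mathcal B$ there is a $\zeta_0$ whose set $S$ contains all the sets $\mathcal B^v$, $v\in\mathcal T$. These sets $\mathcal B^v$ are pairwise disjoint.

Fix $\mathcal B$, and let $W$ be the corresponding wave operator. For $\tau\in\mathcal B$ and $\eta=(\eta_v)\in V(\xi)$, put
$$\Phi^\circ_{\tau,\eta}=\sum_{v\in\mathcal T}I_v^{-1}\Phi_{\tau^v,\eta_v}\in\mathcal M(\tau).$$
Proposition 5 says that $E_\tau\Phi^\circ_{\tau,\eta}=\eta$ for almost every $\tau\in\mathcal B$. So $E_\tau$ is surjective, and by Proposition 3 it is bijective. The fundamental domain was arbitrary, so this proves (b).

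We now know that $E_\tau^{-1}\eta=\Phi^\circ_{\tau,\eta}$. By (10),
$$\mathcal Ff(\tau)\eta=\sum_{v\in\mathcal T}I_v^{-1}\big((\mathcal F_0W^*f)(\tau^v)\eta_v\big)\qquad(\tau\in\mathcal B).\tag{13}$$
Thus the part $\mathcal F_{\mathcal B}$ of $\mathcal F$ over $\mathcal B$ is $\mathcal F_0W^*$, followed by restriction to $\bigcup_v\mathcal B^v$, followed by a unitary map. Since $W$ is an isometry, $\mathcal F_{\mathcal B}$ is bounded and $\mathcal F_{\mathcal B}\mathcal F_{\mathcal B}^*=1$.

For $\mathcal B\ne\mathcal B'$, the two targets are disjoint representations, by (R1) and because $G$ is of type I. So $\mathcal F_{\mathcal B}\mathcal F_{\mathcal B'}^*=0$. Therefore $\mathcal F$ is a bounded $G$-map with
$$\mathcal F\mathcal F^*=1 .$$
It remains to identify $(\ker\mathcal F)^\perp$.

### 7.2 Completeness

Put $\Pi=\int^\oplus_{\widehat L_+}\pi_\tau\,d\tau$. For a unitary representation $\mathcal K$, let $\mathcal K_{\rm ps}$ be the closed span of the images of all bounded $G$-maps $\Pi\to\mathcal K$. Bounded $G$-maps respect these subspaces. By taking adjoints, they also respect the orthogonal complements.

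We claim that $(\ker\mathcal F)^\perp=L^2(Z)_{\rm ps}$. The inclusion $\subset$ holds because the target of $\mathcal F$ embeds in a multiple of $\Pi$.

Conversely, let $\alpha:L^2(Z)\to\Pi$ be a bounded $G$-map. By (R3), it is given on test functions by elements $\alpha_\tau\in\mathcal M(\tau)$. By (b),
$$(\alpha f)(\tau)=\mathcal Ff(\tau)\,(E_\tau\alpha_\tau)\qquad\text{almost everywhere.}$$
This identity extends to every $f\in L^2(Z)$, by passing to almost everywhere convergent subsequences. Hence $\ker\mathcal F\subset\ker\alpha$, and the image of $\alpha^*$ is orthogonal to $\ker\mathcal F$. This proves the claim.

By (13), it also follows that $L^2(Z)_{\rm ps}$ lies in the closed span of the ranges of the wave operators.

### 7.3 Identification with $L^2_{\rm mc}(Z)$

We recall what is needed from [DKKS]. Let $\underline Z$ be the algebraic quotient of $G_{\mathbb C}$ by $H_{\mathbb C}$, so that $Z$ is one of the finitely many $G$-orbits in $\underline Z(\mathbb R)$.

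Each set $I$ of spherical roots gives a boundary degeneration $\underline Z_I(\mathbb R)$. It is a finite union of unimodular real spherical spaces with the same $Q$ and $\mathfrak a_H$. The stabilizer algebra of its base point is a limit of the algebras (1), so this point is adapted. A subspace $\mathfrak a_I\subset\mathfrak a_Z$ acts on the degeneration from the right, commuting with $G$, and $\mathfrak a_I\neq\mathfrak a_Z$ if $I\neq\emptyset$. The space $\underline Z_\emptyset(\mathbb R)$ is a union of copies of $G/L_H\bar U$.

Disintegrate $L^2(\underline Z_I(\mathbb R))$ over the unitary characters of $\mathfrak a_I$. In each fibre take the closed span of the irreducible subrepresentations, and let $\mathcal K_I$ be the direct integral of these spans. The Bernstein morphism is a bounded surjective $G$-map
$$B=\sum_IB_I:\ \bigoplus_I\mathcal K_I\longrightarrow L^2(\underline Z(\mathbb R)).$$
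We use no other property of $B$.

By §3, $(\mathcal K_\emptyset)_{\rm ps}=\mathcal K_\emptyset$. We show that $(\mathcal K_I)_{\rm ps}=0$ for $I\ne\emptyset$.

Apply §§3–7.2 to a $G$-orbit $Z'$ in $\underline Z_I(\mathbb R)$. By (G2), the normalized right action of $\mathfrak a_I$ is given by the operators $R(Y)$, $Y\in\mathfrak a_I$. These commute with both $\pi$ and $\pi_0$, and hence with every wave operator $W$ of $Z'$. So $W^*$ disintegrates, over the characters of $\mathfrak a_I$, into $G$-maps between the fibres.

Each target fibre is a direct integral of representations $\pi_\tau$, with $\nu$ running over an affine space of positive dimension with Lebesgue measure. Any given infinitesimal character occurs only on a null set there. So the target fibre has no irreducible subrepresentation, and $W^*$ vanishes on $\mathcal K_I\cap L^2(Z')$. By the last sentence of §7.2, $(\mathcal K_I)_{\rm ps}=0$.

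Consequently $B_\emptyset$ maps into $L^2(\underline Z(\mathbb R))_{\rm ps}$, and every other $B_I$ maps into its orthogonal complement. Since $B$ is surjective, $\operatorname{Im}B_\emptyset=L^2(\underline Z(\mathbb R))_{\rm ps}$. Intersecting with $L^2(Z)$ gives
$$L^2_{\rm mc}(Z)=L^2(Z)_{\rm ps}=(\ker\mathcal F)^\perp .$$
This proves (c), and completes the proof of the theorem. ∎

## References

- [vdBS] E. P. van den Ban, H. Schlichtkrull, *The most continuous part of the Plancherel decomposition for a reductive symmetric space*, Ann. of Math. 145 (1997).
- [B] J. Bernstein, *On the support of Plancherel measure*, J. Geom. Phys. 5 (1988).
- [Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
- [Br] F. Bruhat, *Sur les représentations induites des groupes de Lie*, Bull. Soc. Math. France 84 (1956).
- [C] J. M. Cook, *Convergence to the Møller wave-matrix*, J. Math. and Phys. 36 (1957).
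- [D] P. Delorme, *Scattering and a Plancherel formula for real reductive spherical spaces*, arXiv:2305.13867; see also arXiv:2010.10830.
- [DKKS] P. Delorme, F. Knop, B. Krötz, H. Schlichtkrull, *Plancherel theory for real spherical spaces: construction of the Bernstein morphisms*, J. Amer. Math. Soc. 34 (2021), 815–908.
- [Hö] L. Hörmander, *The existence of wave operators in scattering theory*, Math. Z. 146 (1976).
- [KnS] A. W. Knapp, E. M. Stein, *Intertwining operators for semisimple groups II*, Invent. Math. 60 (1980).
- [KKS] F. Knop, B. Krötz, H. Schlichtkrull, *The local structure theorem for real spherical varieties*, Compos. Math. 151 (2015).
- [KKSS] F. Knop, B. Krötz, E. Sayag, H. Schlichtkrull, *Simple compactifications and polar decomposition of homogeneous real spherical spaces*, Selecta Math. 21 (2015).
- [KV] J. A. C. Kolk, V. S. Varadarajan, *On the transverse symbol of vectorial distributions and some applications to harmonic analysis*, Indag. Math. 7 (1996).
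- [KKOS] B. Krötz, J. J. Kuit, E. M. Opdam, H. Schlichtkrull, *The infinitesimal characters of discrete series for real spherical spaces*, Geom. Funct. Anal. 30 (2020).
- [KKuS] B. Krötz, J. J. Kuit, H. Schlichtkrull, *On Harish-Chandra's Plancherel theorem for Riemannian symmetric spaces*, arXiv:2409.08113.
- [KrS] B. Krötz, H. Schlichtkrull, *Finite orbit decomposition of real flag manifolds*, J. Eur. Math. Soc. 18 (2016).
- [KS] J. J. Kuit, E. Sayag, *The most continuous part of the Plancherel decomposition for a real spherical space*, arXiv:2202.02119.
- [KS2] J. J. Kuit, E. Sayag, *On the little Weyl group of a real spherical space*, Math. Ann. 387, 433–498; arXiv:2006.03516.
- [NS] E. Nelson, W. F. Stinespring, *Representation of elliptic operators in an enveloping algebra*, Amer. J. Math. 81 (1959).
- [SV] Y. Sakellaridis, A. Venkatesh, *Periods and harmonic analysis on spherical varieties*, Astérisque 396 (2017).
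- [STS] M. A. Semenov-Tian-Shansky, *Harmonic analysis on Riemannian symmetric spaces of negative curvature and scattering theory*, Math. USSR Izv. 10 (1976).
- [VW] D. A. Vogan, N. R. Wallach, *Intertwining operators for real reductive groups*, Adv. Math. 82 (1990).
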